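\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theoremmain}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\id{\operatorname{id}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Corep{\operatorname{Corep}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\YD[1]{{}^{#1}_{#1}\mathcal{YD}}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}

\begin{document}

\title[Yetter--Drinfeld Hopf Algebras of Coprime Dimension]{On the Triviality of Semisimple Yetter--Drinfeld Hopf Algebras of Coprime Dimension}
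\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a semisimple Yetter--Drinfeld Hopf algebra over a semisimple Hopf algebra $K$ in characteristic zero, with $\dim R$ prime to $\dim K$. We prove that if the biproduct $R\# K$ is weakly group-theoretical, then the braiding of $R$ is symmetric and $R$ is a twist of an ordinary Hopf algebra.
\end{abstract}

\maketitle

\section*{Introduction and Main Results}

Let $H$ be a Hopf algebra with a projection onto a Hopf subalgebra $K$. By a theorem of Radford \cite{Ra}, $H$ is a biproduct $R\# K$, where $R$ is a Hopf algebra in the braided category $\YD K$ of Yetter--Drinfeld modules. In classification problems such projections are often forced by coprimality of dimensions. One then needs to know how far $R$ can be from an ordinary Hopf algebra.

\medbreak
\emph{The base field $k$ is always algebraically closed of characteristic zero.}

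\medbreak
One calls $R$ \emph{trivial} if its braiding $c_{R,R}$ is the flip. This happens exactly when $R$ is an ordinary Hopf algebra \cite{Sc}. Sommerh\"auser's triviality theorem states that a \emph{commutative} semisimple Yetter--Drinfeld Hopf algebra over a finite \emph{abelian} group $\Gamma$ is trivial if its dimension is prime to $|\Gamma|$. It was proved for groups of prime order in \cite[Corollary 6.7]{So1}, and in general in \cite{So2}.

Without commutativity the statement fails, because one can twist a graded Hopf algebra by a $2$-cocycle on the grading group; see Remark \ref{sharp}. The twisted braiding is still symmetric, however. This suggests the following general form of the problem.

\begin{question}\label{que}
Let $K$ be a semisimple Hopf algebra, and let $R$ be a semisimple Hopf algebra in $\YD K$ whose dimension is prime to $\dim K$. Is $R$ a twist of an ordinary Hopf algebra?
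\end{question}

A semisimple Hopf algebra is \emph{weakly group-theoretical} if its category of modules is Morita equivalent to a nilpotent fusion category \cite{ENO2}. This class contains the group-theoretical Hopf algebras and those of dimension $p^aq^b$, and it is stable under duals and twists. We know of no semisimple Hopf algebra outside it; compare \cite[Question 2]{ENO2}. Our main result answers Question \ref{que} for the whole class, with no commutativity assumption on $R$ or on $K$.

\begin{theoremmain}\label{main}
Let $K$ and $R$ be as in Question \ref{que}, and suppose that $R\# K$ is weakly group-theoretical. Then $R$ belongs to a Tannakian subcategory $\Rep F$ of $\YD K$, where $F$ is a group whose order divides $\dim K$.

In particular $c_{R,R}^2=\id$. Moreover, there are an ordinary semisimple Hopf algebra $(R_0,\mu_0,\Delta_0)$, an action of $F$ on $R_0$ by Hopf algebra automorphisms, and a twist $J\in kF\otimes kF$, such that $R\simeq (R_0,\mu_0J,J^{-1}\Delta_0)$.
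\end{theoremmain}

For many group algebras $K$ the twist is not needed, and $R$ itself is trivial. See Corollary \ref{groups}.

\medbreak
We deduce Theorem \ref{main} from a normal complement theorem for braided fusion categories. Here $\pi$ is a set of primes and $\pi'$ is its complement.

\begin{theoremmain}\label{complement}
Let $\cE$ be an integral, nondegenerate, weakly group-theoretical braided fusion category. Suppose that $\cE$ contains connected \'etale algebras $A_1,A_2$ such that
$$(\dim A_1)^2=(\dim A_2)^2=(\dim\cE)_{\pi'},\qquad \dim\Hom_{\cE}(A_1,A_2)=1.$$
Then there are fusion subcategories $\cT_0\subseteq\cD\subseteq\cE$ such that $\cT_0$ is Tannakian, $\cT_0$ centralizes $\cD$, and
$$\dim\cT_0\,\dim\cD=(\dim\cE)_\pi.$$
\end{theoremmain}

The proof goes as follows. On a Tannakian subcategory $\Rep G$ of $\cE$, the two algebras cut out a factorization $G=P_1P_2$. A count of local modules, carried out in Section \ref{s-etale}, shows that each $P_i$ has a normal Hall $\pi'$-subgroup. By a result on factorized groups proved in Section \ref{s-groups}, so does $G$. In Section \ref{s-pairs} the same count shows that this subgroup acts trivially on the $\pi$-part of the core of $\cE$. The two algebras attached to a biproduct are constructed in Section \ref{s-bip}.

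\medbreak
We have not been able to remove the hypothesis that $R\#K$ is weakly group-theoretical, so Theorem \ref{main} falls short of a complete answer to Question \ref{que}. The hypothesis is used only once, through Natale's theorem on cores \cite{Na}. Without it, we prove the following in Section \ref{s-abelian}. Recall that a Yetter--Drinfeld module over a finite abelian group $\Gamma$ is a vector space graded by $\Gamma\times\widehat\Gamma$.

\begin{theoremmain}\label{abelian}
Let $R$ be a semisimple Yetter--Drinfeld Hopf algebra over a finite abelian group $\Gamma$. Let $Z\subseteq\Gamma\times\widehat\Gamma$ be the subgroup generated by the degrees occurring in $R$.

(i) If a prime $p$ does not divide $\dim R$, then the Sylow $p$-subgroup of $Z$ is generated by elements $(g,\eta)$ with $\eta(g)=1$.

(ii) If $Z$ is cyclic of order prime to $\dim R$, then $R$ is trivial.
\end{theoremmain}

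\section*{Conventions and Notation}

For a positive integer $n$, we denote by $n_\pi$ its largest divisor that is a $\pi$-number. Groups are finite, and $u^g=g^{-1}ug$. Hopf algebras, modules and comodules are finite dimensional. The categories of left modules and comodules over $H$ are $\Rep H$ and $\Corep H$. We write $\Delta(h)=h_1\otimes h_2$ for coproducts and $v\mapsto v_{-1}\otimes v_0$ for coactions. The braiding of $\YD H$ is $c(v\otimes w)=v_{-1}\cdot w\otimes v_0$.

For fusion categories we refer to \cite{EGNO, ENO1}. All those considered below are integral. They carry their canonical spherical structure, so $\dim$ is the Frobenius--Perron dimension. We write $\Irr\cC$ for the set of simple objects of $\cC$ up to isomorphism, and $[Y:X]$ for the multiplicity of a simple object $X$ in $Y$.

The \emph{image} of a tensor functor is the fusion subcategory generated by its values. The dimension of a fusion subcategory of $\cC$ divides $\dim\cC$, and so does the dimension of the image of a tensor functor defined on $\cC$ \cite[Proposition 8.15 and Corollary 8.11]{ENO1}. We use these two facts without further mention.

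\section{Factorized Groups}\label{s-groups}

We need the following theorem of Brauer and Suzuki \cite[Theorem 8.22]{Is}. Let $L$ be a Hall $\pi$-subgroup of $G$. Assume that elements of $L$ which are conjugate in $G$ are conjugate in $L$, and that every nilpotent $\pi$-subgroup of $G$ is conjugate to a subgroup of $L$. Then $L$ has a normal complement in $G$.

The next proposition may well be known to group theorists.

\begin{proposition}\label{factorized}
Let $G=P_1P_2$, where $P_1$ and $P_2$ are subgroups of $\pi'$-index. Suppose that each $P_i$ has a normal Hall $\pi'$-subgroup $N_i$. Then $N_1N_2$ is a normal Hall $\pi'$-subgroup of $G$.
\end{proposition}

\begin{proof}
Put $Q=P_1\cap P_2$. Since $[P_1:Q]=[G:P_2]$, the index of $Q$ in $G$ is a $\pi'$-number. Both $Q\cap N_1$ and $Q\cap N_2$ coincide with the set $N_0$ of $\pi'$-elements of $Q$. By the Schur--Zassenhaus theorem, $Q=N_0\rtimes L$ for some subgroup $L$. Then $L$ is a Hall $\pi$-subgroup of $G$, and $P_i=N_i\rtimes L$. Let $\varphi_i:P_i\to L$ be the projections. They agree on $Q$.

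Let $g=xy$, with $x\in P_1$ and $y\in P_2$. Suppose that $u$ and $u^g$ belong to $L$. Then $u^x=(u^g)^{y^{-1}}$ lies in $P_1\cap P_2=Q$, and therefore
$$u^g=\varphi_2(u^{xy})=\varphi_2(u^x)^{\varphi_2(y)}=\varphi_1(u^x)^{\varphi_2(y)}=u^{\varphi_1(x)\varphi_2(y)}.$$
This is the first hypothesis of the Brauer--Suzuki theorem.

\begin{claim}
If $U\subseteq L$ is a nilpotent subgroup, then $C_L(U)$ has $\pi'$-index in $C_G(U)$.
\end{claim}

\begin{proof}
Let $g=xy\in C_G(U)$, with $x$ and $y$ as above. We have just seen that $U^x\subseteq Q$. The nilpotent groups $U^x$ and $\varphi_1(U^x)$ are both complements to $N_0$ in $N_0U^x$. By the conjugacy part of the Schur--Zassenhaus theorem, $U^{xn}\subseteq L$ for some $n\in N_0$. Hence
$$u^{xn}=\varphi_1(u^{xn})=u^{\varphi_1(x)},\qquad u\in U.$$
Thus $x'=xn\varphi_1(x)^{-1}$ belongs to $C_{P_1}(U)$, and $(x')^{-1}g=\varphi_1(x)n^{-1}y$ belongs to $C_{P_2}(U)$. This shows that $C_G(U)=C_{P_1}(U)C_{P_2}(U)$.

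The map $\varphi_i$ sends $C_{P_i}(U)$ onto $C_L(U)$, and its kernel is a $\pi'$-group. So $C_L(U)$ has $\pi'$-index in each $C_{P_i}(U)$. It follows that
$$[C_G(U):C_{P_1}(U)]=[C_{P_2}(U):C_Q(U)]$$
is a $\pi'$-number as well, which proves the claim.
\end{proof}

Now let $X\ne1$ be a nilpotent $\pi$-subgroup of $G$. Write $X=U\times V$, where $V$ is a nontrivial Sylow subgroup of $X$. By induction on $|X|$, we may assume after conjugation that $U\subseteq L$. By the claim and Sylow's theorem, an element of $C_G(U)$ conjugates $V$ into $C_L(U)$. That element conjugates $X$ into $L$.

By the Brauer--Suzuki theorem, $G$ has a normal Hall $\pi'$-subgroup $N$. It contains $N_1$ and $N_2$. Since $N_1\cap N_2=N_0$, we get
$$|N_1N_2|=\frac{|N_1|\,|N_2|}{|N_0|}=\frac{|P_1|_{\pi'}\,|P_2|_{\pi'}}{|Q|_{\pi'}}=|G|_{\pi'}.$$
Hence $N=N_1N_2$.
\end{proof}

\section{\'Etale Algebras}\label{s-etale}

In this section $\cE$ is an integral nondegenerate braided fusion category.

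\subsection{Centralizers}
Let $s_{X,Y}$ be the trace of $c_{Y,X}c_{X,Y}$. The centralizer of a fusion subcategory $\cS\subseteq\cE$ is denoted by $\cS'$. By \cite[Lemma 2.13 and Theorem 3.2]{Mu},
\begin{equation}\label{mueger}
\dim\cS\,\dim\cS'=\dim\cE,
\end{equation}
and for every simple object $Y$ of $\cE$,
\begin{equation}\label{orth}
\sum_{X\in\Irr\cS}(\dim X)\,s_{X,Y}=
\begin{cases}\dim\cS\,\dim Y,& Y\in\cS',\\ 0,&Y\notin\cS'.\end{cases}
\end{equation}
We also recall that $(\dim Y)^2$ divides $\dim\cE$ \cite[Lemma 1.2]{EG}.

\subsection{Local modules}
Let $A$ be a connected \'etale algebra in $\cE$, that is, a separable commutative algebra containing the unit object exactly once. The following facts can be found in \cite[Section 3]{DMNO}.

The category $\cE_A$ of $A$-modules is a fusion category. The free module functor $\Phi:\cE\to\cE_A$ is a surjective central tensor functor, and its adjoint is the forgetful functor. We write $d(M)=\dim M/\dim A$ for the dimension of $M$ as an object of $\cE_A$. The local modules form a nondegenerate braided fusion category $\cE_A^0\subseteq\cE_A$, and
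\begin{equation}\label{dims}
\dim\cE_A=\frac{\dim\cE}{\dim A},\qquad \dim\cE_A^0=\frac{\dim\cE}{(\dim A)^2}.
\end{equation}
If $B\subseteq A$ is an \'etale subalgebra, then extension of scalars is a surjective tensor functor $\cE_B\to\cE_A$. Hence $\dim B$ divides $\dim A$.

Let $\cS\subseteq\cE$ be a fusion subcategory, and let $A\cap\cS$ be the largest subobject of $A$ lying in $\cS$. It is the value at the unit object of the right adjoint of $\Phi|_{\cS}$. By \cite[Lemma 3.5]{DMNO}, it is a connected \'etale subalgebra of $A$, and the image $\Phi(\cS)$ satisfies
\begin{equation}\label{image}
\Phi(\cS)\simeq\cS_{A\cap\cS},\qquad \dim\Phi(\cS)=\frac{\dim\cS}{\dim(A\cap\cS)}.
\end{equation}

Finally, Kirillov and Ostrik proved that the forgetful functor $\cE_A^0\to\cE$ intertwines the normalized $S$-matrices of the two categories \cite[Theorem 4.1]{KO}. Applied to the unit object $A$ of $\cE_A^0$, this says that
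\begin{equation}\label{ko}
\sum_{M\in\Irr\cE_A^0}d(M)\,[M:X]=\frac{s_{X,A}}{\dim A},\qquad X\in\Irr\cE.
\end{equation}

\begin{lemma}\label{count}
For every fusion subcategory $\cS\subseteq\cE$,
$$\dim\bigl(\Phi(\cS)\cap\cE_A^0\bigr)=\frac{\dim\cS\;\dim(A\cap\cS')}{\dim A\;\dim(A\cap\cS)}.$$
\end{lemma}

\begin{proof}
A surjective tensor functor sends the regular element of the Grothendieck ring to a multiple of the regular element \cite[Proposition 8.8]{ENO1}. In view of \eqref{image},
$$\sum_{X\in\Irr\cS}(\dim X)\,\Phi(X)=\dim(A\cap\cS)\sum_{M\in\Irr\Phi(\cS)}d(M)\,M.$$
Multiply \eqref{ko} by $\dim X$ and sum over $X\in\Irr\cS$. Since $[M:X]=[\Phi(X):M]$, the left hand side becomes
$$\dim(A\cap\cS)\,\dim\bigl(\Phi(\cS)\cap\cE_A^0\bigr).$$
By \eqref{orth}, the right hand side becomes $\dim\cS\,\dim(A\cap\cS')/\dim A$.
\end{proof}

\begin{corollary}\label{hall}
Suppose that $(\dim A)^2=(\dim\cE)_{\pi'}$. Let $\cS\subseteq\cE$ be a fusion subcategory. Then $\Phi(\cS)$ has a fusion subcategory of dimension $(\dim\cS)_\pi$ in which the dimension of every simple object is a $\pi$-number.
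\end{corollary}

\begin{proof}
Take $\Phi(\cS)\cap\cE_A^0$. By \eqref{dims}, $\dim\cE_A^0$ is a $\pi$-number. Hence so is the dimension of each of its fusion subcategories and, by nondegeneracy, of each of its simple objects. On the other hand, the dimensions of $A$, $A\cap\cS$ and $A\cap\cS'$ are $\pi'$-numbers. The result follows by comparing $\pi$-parts in Lemma \ref{count}.
\end{proof}

\section{Pairs of \'Etale Algebras}\label{s-pairs}

Let $\cE$, $A_1$ and $A_2$ be as in Theorem \ref{complement}. Let $\Phi_i:\cE\to\cE_{A_i}$ be the free module functors.

\subsection{Tannakian subcategories}
Let $\cT\simeq\Rep G$ be a Tannakian subcategory of $\cE$. The algebra $A_i\cap\cT$ is connected and \'etale in $\Rep G$. It is therefore the algebra $k^{G/P_i}$ of functions on $G/P_i$, for some subgroup $P_i$ of $G$.

\begin{lemma}\label{tannakian}
The index of $P_i$ in $G$ is a $\pi'$-number, and $P_i$ has a normal Hall $\pi'$-subgroup $N_i$. Moreover, $N=N_1N_2$ is a normal Hall $\pi'$-subgroup of $G$.
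\end{lemma}

\begin{proof}
The index $[G:P_i]=\dim(A_i\cap\cT)$ divides $\dim A_i$. By \eqref{image} we have $\Phi_i(\cT)\simeq\Rep P_i$. By Corollary \ref{hall}, this category has a fusion subcategory of dimension $|G|_\pi=|P_i|_\pi$. Such a subcategory is $\Rep(P_i/N_i)$, where $N_i$ is a normal Hall $\pi'$-subgroup of $P_i$.

The dimension of $\Hom_G(k^{G/P_1},k^{G/P_2})$ is the number of $(P_1,P_2)$-double cosets in $G$. This space embeds in $\Hom_\cE(A_1,A_2)$, so $G=P_1P_2$. Now apply Proposition \ref{factorized}.
\end{proof}

When $\cE$ is the center of a pointed category, pairs such as $(P_i,N_i)$ appear in Davydov's classification of \'etale algebras \cite{Da}. Lemma \ref{count} takes the place of that classification here.

\subsection{The action on the core}
Let $\cW$ be the de-equivariantization of $\cT'$ by $\cT$; see \cite[Section 4]{DGNO}. It is a braided fusion category with an action of $G$, and $\cT'\simeq\cW^G$. By \eqref{mueger},
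\begin{equation}\label{core}
\dim\cE=|G|^2\dim\cW.
\end{equation}
When $\cT$ is a maximal Tannakian subcategory, $\cW$ is called the \emph{core} of $\cE$.

The invertible objects of $\cW$ form an abelian group. Let $\Lambda$ be its Hall $\pi$-subgroup, and let $\cP\subseteq\cW$ be the pointed subcategory with $\Irr\cP=\Lambda$. It is stable under $G$. We thus obtain a fusion subcategory
$$\cS=\cP^G,\qquad \cT\subseteq\cS\subseteq\cT',\qquad \dim\cS=|G|\,|\Lambda|.$$

\begin{lemma}\label{fixed}
The group $N$ acts trivially on $\Lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{tannakian}, it suffices to treat $N_i$ for $i=1,2$.

The number $t=\dim(A_i\cap\cS)/\dim(A_i\cap\cT)$ is an integer dividing $\dim A_i$, so it is a $\pi'$-number. By \eqref{image}, $\dim\Phi_i(\cS)=|P_i|\,|\Lambda|/t$. This is divisible by $\dim\Phi_i(\cT)=|P_i|$, so $t$ divides $|\Lambda|$. Hence $t=1$, that is, $A_i\cap\cS=k^{G/P_i}$. It follows that
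$$\Phi_i(\cS)\simeq(\cP^G)_{k^{G/P_i}}\simeq\cP^{P_i}.$$
By Corollary \ref{hall}, $\cP^{P_i}$ has a fusion subcategory $\cX$ of dimension $|G|_\pi|\Lambda|$ in which the dimension of every simple object is a $\pi$-number.

The elements of $\Lambda$ that occur in objects of $\cX$ form a $P_i$-stable subgroup $\Lambda_1$. The category $\cX$ is contained in the $P_i$-equivariantization of the corresponding subcategory of $\cP$. Therefore $|G|_\pi|\Lambda|$ divides $|P_i|\,|\Lambda_1|$, and so $\Lambda_1=\Lambda$.

Let $x\in\Lambda$, and choose a simple object $M\in\cX$ in which $x$ occurs. As an object of $\cP$, $M$ is a multiple of the sum of the elements in the $P_i$-orbit of $x$. The size of this orbit thus divides the dimension of $M$, and is a $\pi$-number. Since $N_i$ is normal in $P_i$, the size of the $N_i$-orbit of $x$ divides the size of the $P_i$-orbit. It also divides $|N_i|$. Hence $N_i$ fixes $x$.
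\end{proof}

\begin{lemma}\label{descent}
There is a fusion subcategory $\cD\subseteq\cS$ that contains $\Rep(G/N)$ and has dimension $|G|_\pi|\Lambda|$.
\end{lemma}

\begin{proof}
Let $x\in\Lambda$. By Lemma \ref{fixed}, we can choose isomorphisms $n(x)\to x$ for $n\in N$. Their failure to be an equivariant structure is a $2$-cocycle. Its class $\alpha_x\in H^2(N,k^\times)$ does not depend on the choices, and it vanishes if and only if $x$ lifts to an invertible object of $\cP^N$. Taking tensor products of the chosen isomorphisms shows that $x\mapsto\alpha_x$ is a homomorphism. It is trivial, because $\Lambda$ is a $\pi$-group and $H^2(N,k^\times)$ is a $\pi'$-group.

Thus the abelian group of invertible objects of $\cP^N$ maps onto $\Lambda$. The kernel is the $\pi'$-group $\Hom(N,k^\times)$. The Hall $\pi$-subgroup of this abelian group therefore spans a pointed subcategory $\widetilde\cP\subseteq\cP^N$ of dimension $|\Lambda|$, which is stable under all tensor autoequivalences.

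We have $\cS=\cP^G\simeq(\cP^N)^{G/N}$. The subcategory $\cD=\widetilde\cP^{\,G/N}$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{complement}}
Take $\cT$ to be a maximal Tannakian subcategory. By \cite[Theorem 1.1]{Na}, the core of an integral weakly group-theoretical braided fusion category is pointed. Hence $|\Lambda|=(\dim\cW)_\pi$.

Let $\cT_0=\Rep(G/N)$, and let $\cD$ be as in Lemma \ref{descent}. Since $\cT_0\subseteq\cT$ and $\cD\subseteq\cT'$, these two subcategories centralize each other. By \eqref{core},
$$\dim\cT_0\,\dim\cD=|G|_\pi^2\,(\dim\cW)_\pi=(\dim\cE)_\pi.$$
This proves the theorem. \qed

\section{Biproducts}\label{s-bip}

Let $K$ and $R$ be as in Question \ref{que}, and put $H=R\#K$. This Hopf algebra is semisimple; see \cite[Paragraph 1.5]{So2}. Let $\pi$ be the set of primes dividing $\dim K$. The category $\cE=\YD H$ is integral and nondegenerate, and
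\begin{equation}\label{parts}
(\dim\cE)_\pi=(\dim K)^2,\qquad(\dim\cE)_{\pi'}=(\dim R)^2.
\end{equation}

We regard $R$ and $K$ as subalgebras of $H$, and write $\varpi:H\to K$ for the projection. The definition of the biproduct gives, for $r\in R$ and $a\in K$,
\begin{equation}\label{formulas}
r_1\otimes\varpi(r_2)=r\otimes1,\quad \varpi(r_1)\otimes r_2=r_{-1}\otimes r_0,\quad ar=(a_1\cdot r)a_2.
\end{equation}
Here $r_1\otimes r_2$ is the coproduct of $r$ in $H$. The projection and the inclusion of $K$ give fusion subcategories $\Rep K\subseteq\Rep H$ and $\Corep K\subseteq\Corep H$.

\subsection{Reduction of the problem}

\begin{lemma}\label{two}
The category $\cE$ contains connected \'etale algebras $A_1$ and $A_2$, both of dimension $\dim R$, such that $\dim\Hom_\cE(A_1,A_2)=1$.
\end{lemma}

\begin{proof}
Let $\cC$ be a fusion category, and let $I$ be the adjoint of the forgetful functor from its center to $\cC$. By \cite[Theorem 4.10]{DMNO}, every fusion subcategory $\cC_0\subseteq\cC$ determines a connected \'etale subalgebra of $I(\mathbf1)$ of dimension $\dim\cC/\dim\cC_0$.

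Up to reversing the braiding, which does not affect \'etale algebras, $\cE$ is the center of both $\Rep H$ and $\Corep H$. Let $I_1$ and $I_2$ be the corresponding adjoint functors. The subcategories $\Rep K$ and $\Corep K$ then determine algebras $A_1\subseteq I_1(k)$ and $A_2\subseteq I_2(k)$ of dimension $\dim H/\dim K=\dim R$.

Identify $\cE$ with the category of modules over the Drinfeld double $D(H)$. Then $I_2(k)\simeq D(H)\otimes_{H^*}k$ is free of rank one over $H$. Hence
$$\Hom_\cE(I_1(k),I_2(k))\simeq\Hom_H(k,H),$$
which is one dimensional. Both $A_1$ and $A_2$ contain the unit object, so $\Hom_\cE(A_1,A_2)$ is one dimensional too.
\end{proof}

\begin{lemma}\label{embed}
Let $\cD\subseteq\cE$ be a fusion subcategory whose dimension is a $\pi$-number. Then there is a fully faithful braided tensor functor $\cD\to\YD K$ whose image centralizes $R$.
\end{lemma}

\begin{proof}
The objects of $\cD$ are central in $\Rep H$. So $V\boxtimes M\mapsto V\otimes M$ is a tensor functor $\cD\boxtimes\Rep K\to\Rep H$. The dimension of its image is a $\pi$-number dividing $\dim H$, and hence divides $\dim K$. The image contains $\Rep K$, so it equals $\Rep K$. Thus $H$ acts on every $V\in\cD$ through $\varpi$. The same argument in $\Corep H$ shows that the coaction of $V$ takes values in $K\otimes V$.

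Consequently each $V\in\cD$ is a Yetter--Drinfeld module over $K$. Morphisms, tensor products and braidings of such objects are the same over $H$ as over $K$. This gives the functor.

The Yetter--Drinfeld condition over $H$ reads
$$h_1v_{-1}\otimes h_2\cdot v_0=(h_1\cdot v)_{-1}h_2\otimes(h_1\cdot v)_0,\qquad h\in H,\ v\in V.$$
Take $h=r\in R$. By the first two identities in \eqref{formulas},
$$rv_{-1}\otimes v_0=(r_{-1}\cdot v)_{-1}r_0\otimes(r_{-1}\cdot v)_0.$$
Apply $\id\otimes\epsilon:R\#K\to R$ to the first tensor factor. By the third identity in \eqref{formulas},
$$r\otimes v=(r_{-1}\cdot v)_{-1}\cdot r_0\otimes(r_{-1}\cdot v)_0.$$
The right hand side is $c_{V,R}\,c_{R,V}(r\otimes v)$, computed in $\YD K$. Hence $V$ centralizes $R$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{main}]
The center of a weakly group-theoretical fusion category is weakly group-theoretical \cite[Proposition 4.1]{ENO2}. By \eqref{parts} and Lemma \ref{two}, Theorem \ref{complement} applies to $\cE$. We get subcategories $\cT_0\subseteq\cD$ such that $\cT_0\simeq\Rep F$ is Tannakian, $\cT_0$ centralizes $\cD$, and
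$$|F|\,\dim\cD=(\dim K)^2.$$
Since $|F|$ divides $\dim\cD$, it divides $\dim K$.

By Lemma \ref{embed}, we may view $\cD$ as a subcategory of $\YD K$. The latter category is nondegenerate of dimension $(\dim K)^2$. By \eqref{mueger}, the centralizer of $\cD$ in $\YD K$ has dimension $|F|$. It contains $\cT_0$, so it equals $\cT_0$. Since $R$ centralizes $\cD$, we conclude that $R\in\cT_0$.

Thus $R$ is a Hopf algebra in the symmetric category $\Rep F$. In other words, it corresponds to an ordinary Hopf algebra $R_0$ on which $F$ acts by Hopf algebra automorphisms. The forgetful functor of $\YD K$ restricts to a fiber functor on $\Rep F$. Every such functor is isomorphic to the usual one with its tensor structure changed by a twist $J\in kF\otimes kF$ \cite[Section 5.14]{EGNO}. Therefore $R\simeq(R_0,\mu_0J,J^{-1}\Delta_0)$.

Finally, the integrals of $R$ form a one dimensional Yetter--Drinfeld submodule on which the counit does not vanish. So the normalized integral is a morphism $k\to R$ in $\cT_0$. It gives an integral of $R_0$ with counit $1$, and $R_0$ is semisimple by Maschke's theorem.
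\end{proof}

\subsection{Biproducts over finite groups}

\begin{corollary}\label{groups}
In the situation of Theorem \ref{main}, suppose that $K=k\Gamma$ is a group algebra. Then the support of the $\Gamma$-grading of $R$ generates an abelian normal subgroup $\Gamma_0$ of $\Gamma$. If $\Gamma_0$ is cyclic, then $R$ is trivial.

In particular, $R$ is trivial if $\Gamma$ is cyclic or simple.
\end{corollary}

\begin{proof}
The support is stable under conjugation. The map $c_{R,R}^2$ sends $R_g\otimes R_h$ into $R\otimes R_{ghg^{-1}}$. As $c_{R,R}^2=\id$, any two elements of the support commute. This proves the first assertion.

Regard $R$ as a Yetter--Drinfeld module over $\Gamma_0$, which does not change its braiding. Let $Z\subseteq\Gamma_0\times\widehat{\Gamma_0}$ be generated by the degrees of $R$. The ribbon twist acts on $R_g$ as $g$, and it is the identity on a Tannakian subcategory. Together with $c_{R,R}^2=\id$, this gives
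$$\eta(g)=1,\qquad\eta(g')\eta'(g)=1,\qquad (g,\eta),\,(g',\eta')\in Z.$$

Suppose that $\Gamma_0$ is cyclic. We must show that $\eta'(g)=1$. Splitting both elements of $Z$ into primary components, we may assume that their orders are powers of the same prime. Then one of $g,g'$ is a power of the other. By the first identity, $\eta(g')=1$ or $\eta'(g)=1$. By the second, both are equal to $1$.
\end{proof}

\begin{remark}\label{sharp}
(i) The twist in Theorem \ref{main} cannot be omitted. Grade $k\mathbb Z_3$ by $\mathbb Z_2$, using the eigenspaces of inversion. Then $R_0=k\mathbb Z_3\otimes k\mathbb Z_3$ is graded by $\Gamma=\mathbb Z_2\times\mathbb Z_2$. Twist its product and coproduct by the cocycle $(x,y)\mapsto(-1)^{x_2y_1}$. We obtain a semisimple Yetter--Drinfeld Hopf algebra over $\Gamma$ of dimension $9$. Its braiding is minus the flip on a pair of odd elements taken from different factors. The biproduct has dimension $36$, so it is weakly group-theoretical by \cite[Theorem 1.6]{ENO2}.

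(ii) Coprimality cannot be omitted either. There are nontrivial semisimple Yetter--Drinfeld Hopf algebras of dimension $p^2$ over $\mathbb Z_p$ \cite{So1}. By the proof of Corollary \ref{groups}, they do not lie in any Tannakian subcategory.
\end{remark}

\section{Braided Hopf Algebras over Abelian Groups}\label{s-abelian}

In this section $\Gamma$ is abelian and $R$ is any semisimple Hopf algebra in $\YD{k\Gamma}$. Put $\Omega=\Gamma\times\widehat\Gamma$. The simple objects of $\YD{k\Gamma}$ are the one dimensional modules $k_z$, $z\in\Omega$. The braiding on $k_z\otimes k_z$ is the scalar $q(z)$, where $q(g,\eta)=\eta(g)$.

Fix a prime $p$ that does not divide $\dim R$. Let $\Omega_p$ be the Sylow $p$-subgroup of $\Omega$, and let $z_p\in\Omega_p$ be the $p$-part of $z$. Consider the element
$$\chi=\sum_{z\in\Omega}[R:k_z]\,z_p\ \in\ \mathcal O\Omega_p,$$
where $\mathcal O$ is the ring of $p$-adic integers. The group ring $\mathcal O\Omega_p$ is local with residue field $\mathbb F_p$, and the augmentation of $\chi$ is $\dim R$. Hence $\chi$ is invertible.

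The proof of the next proposition compares the dimension of a space of invariants with the eigenvalues of a cyclic rotation on it. This idea goes back to the proof of Cauchy's theorem in \cite{KSZ}.

\begin{proposition}\label{inverse}
If $w\in\Omega_p$ and $q(w)\ne1$, then the coefficient of $w$ in $\chi^{-1}$ is zero.
\end{proposition}

\begin{proof}
Let $\cC$ be the tensor category of left $R$-modules in $\YD{k\Gamma}$. It is the category of modules over the bosonization of $R$ by $D(k\Gamma)$ \cite{Mj}, which is a semisimple Hopf algebra. So $\cC$ is an integral fusion category. Give $k_z$ the trivial $R$-action. The braiding of $\YD{k\Gamma}$ makes it an object of the center of $\cC$, with ribbon twist $q(z)^{\pm1}$.

Regard $R$ as the regular module. Its tensor power $R^{\otimes n}$ in $\cC$ is the free $R$-module on the object $R^{\otimes(n-1)}$. Hence the space $V_{n,z}=\Hom_\cC(k_z,R^{\otimes n})$ satisfies
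\begin{equation}\label{free}
\dim V_{n,z}=[R^{\otimes(n-1)}:k_z],
\end{equation}
where the multiplicity is taken in $\YD{k\Gamma}$.

By \cite[Sections 2 and 5]{NS}, $V_{n,z}$ carries a rotation operator whose $n$-th power is the scalar $q(z)^{\pm1}$. The traces of its powers are generalized Frobenius--Schur indicators. They lie in a cyclotomic field $\mathbb K$ that depends only on $\cC$. The characteristic polynomial of the rotation therefore has coefficients in $\mathbb K$. Let $p^e$ be the $p$-part of $[\mathbb K:\mathbb Q]$.

Suppose that $z_p=w$, so that $p$ divides the order of $q(z)$. Take $n=(p-1)p^j$ with $j\ge e$. Every eigenvalue of the rotation is then a root of unity of order divisible by $p^{j+1}$. Its degree over $\mathbb Q$ is divisible by $p^j$, so its degree over $\mathbb K$ is divisible by $p^{j-e}$. Hence $p^{j-e}$ divides $\dim V_{n,z}$.

Now sum \eqref{free} over all $z$ with $z_p=w$. We find that $p^{j-e}$ divides the coefficient of $w$ in $\chi^{n-1}$. On the other hand, $\chi^{p-1}$ is congruent to $1$ modulo the maximal ideal of $\mathcal O\Omega_p$. So $\chi^{n}\to1$ and $\chi^{n-1}\to\chi^{-1}$ as $j\to\infty$, in the $p$-adic topology. The proposition follows.
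\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
(i) The support of $\chi$ generates the Sylow $p$-subgroup of $Z$. The support of $\chi^{-1}$ generates the same subgroup, since each of $\chi$ and $\chi^{-1}$ is a limit of positive powers of the other. Now apply Proposition \ref{inverse}.

(ii) By (i), every Sylow subgroup of $Z$ has a generator on which $q$ equals $1$. The product of these elements is a generator $z$ of $Z$ with $q(z)=1$. On the tensor product of the components of degrees $z^a$ and $z^b$, the braiding of $R$ is $q(z)^{ab}$ times the flip. Hence $R$ is trivial.
\end{proof}

\end{document}
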